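\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The threshold in the local Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that any $ap+1$ vertices of an $r$-uniform hypergraph contain a clique of size $p+1$. The natural example is a union of $a$ disjoint cliques. Frankl, Huang and R\"odl showed that its density is optimal in the limit $p\to\infty$, and K\"uhn and Sauermann showed that it is exactly optimal once $p$ is large enough. We determine asymptotically how large $p$ has to be. For every fixed $a\ge2$ and $r\to\infty$, the threshold is
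$$p=\Big(\frac{a-1}{4a}+o(1)\Big)\frac{r^2}{\log r}.$$
Above it, disjoint cliques form the unique extremal hypergraph of each large order. Below it, their density can be improved by a power of $r$, and we find the exponent when $p$ has order $r^2/\log r$.
\end{abstract}

\section{Introduction}

A \emph{clique} of an $r$-uniform hypergraph $\cH$ is a vertex set all of whose $r$-subsets are edges. The hypergraph has \emph{property $(q,p)$} if every set of $q$ vertices contains a clique of size $p$. Write $T_r(n,q,p)$ for the least number of edges of such a hypergraph on $n$ vertices, and $t_r(q,p)=\lim_{n\to\infty}T_r(n,q,p)/\binom nr$. The case $p=r$ is Tur\'an's hypergraph problem.

Let $\cH_{n,r,a}$ consist of $a$ disjoint cliques which cover $n$ vertices and differ in size by at most one. By the pigeonhole principle it has property $(ap+1,p+1)$, so
\begin{equation}\label{eq_upper}
t_r(ap+1,p+1)\le a^{1-r}\qquad\text{for all }p\ge r-1.
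\end{equation}
Extending a theorem of Frankl on the case $r=3$, $a=2$, Frankl, Huang and R\"odl \cite{FHR} proved that the left-hand side tends to $a^{1-r}$ as $p\to\infty$. They obtained equality for $r=3$, $a=2$, $p\ge3$, and conjectured it for $a=2$, every $r$ and all large $p$. K\"uhn and Sauermann \cite{KS} recently proved this for every $a$. In fact they showed that $\cH_{n,r,a}$ is the unique extremal hypergraph when $p$ is sufficiently large in terms of $r$ and $a$, and $n$ is larger still. Non-integer $a$ is studied in \cite{FGMS,FN}.

Some condition on $p$ is needed. Sidorenko showed that $t_4(7,4)<1/8$ (see \cite{KS}), and Ma and Zhao \cite{MZ} showed that $t_3(2a+1,3)<1/a^2$ for all $a\ge2$. It remains to locate the point from which \eqref{eq_upper} is sharp.

\begin{definition}
Let $p(r,a)$ be the least integer, not smaller than $r-1$, such that equality holds in \eqref{eq_upper} for all $p\ge p(r,a)$.
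\end{definition}

Our main theorem determines $p(r,a)$ asymptotically. All logarithms are natural.

\begin{theorem}\label{thm_main}
Fix an integer $a\ge2$ and $0<\eps<1$, and let $r$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $r-1\le p\le(1-\eps)\frac{a-1}{4a}\frac{r^2}{\log r}$, then $t_r(ap+1,p+1)\le r^{-\eps}a^{1-r}$.
\item[(ii)] If $p\ge(1+\eps)\frac{a-1}{4a}\frac{r^2}{\log r}$, then $t_r(ap+1,p+1)=a^{1-r}$. Moreover, for all sufficiently large $n$, the only hypergraph attaining $T_r(n,ap+1,p+1)$ is $\cH_{n,r,a}$.
\end{enumerate}
In particular, $p(r,a)=\big(\frac{a-1}{4a}+o(1)\big)r^2/\log r$.
\end{theorem}

Thus the equality conjectured in \cite{FHR} begins to hold at $p\sim r^2/(8\log r)$. We also find the rate at which the density falls below the threshold.

\begin{theorem}\label{thm_window}
Fix an integer $a\ge2$ and $c>0$. If $r\to\infty$ and $p=(c+o(1))r^2/\log r$, then
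$$t_r(ap+1,p+1)=a^{1-r}\cdot r^{\min\{0,\;2-\frac{a-1}{2ac}\}+o(1)}.$$
\end{theorem}

Here is an informal explanation of the constant. Throughout the paper put
$$L=\log r,\qquad \lambda=\lambda(p)=\frac{(a-1)r^2}{2ap}.$$
Counting edges in a random set of $ap+1$ vertices gives a lower bound that misses $a^{1-r}$ by a factor of order $e^{\lambda}$. The loss arises because about $e^\lambda$ cliques of relative size slightly below $1/a$ may receive more than $p$ of these vertices by chance. A sample has order $p$ degrees of freedom, and we show that $p^{1-\eps}$ such fluctuations can be cancelled by discarding a small part of it. A random construction shows that this is the limit. So the transition occurs at $e^\lambda=p^{1+o(1)}$.

Section \ref{sec_con} gives the construction. Section \ref{sec_sample} develops the sampling argument and proves Theorem \ref{thm_window}. Section \ref{sec_exact} derives the exact result, and Section \ref{sec_cr} lists some open problems.

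From now on $a$ is fixed and $r\to\infty$. Asymptotic notation may depend on $a$, $\eps$ and the constants in hypotheses such as $p=\Theta(r^2/L)$, and is uniform in everything else. ``Whp'' means with probability $1-o(1)$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

\section{Proof of Theorem \ref{thm_main}(i)}\label{sec_con}

\begin{lemma}\label{lem_con}
If $r-1\le p=O(r^2/L)$ and $0\le u=O(L)$, then
$$t_r(ap+1,p+1)\le a^{1-r}\,p\,r^{o(1)}\exp\Big(\frac{u^2}{4\lambda}-u\Big).$$
\end{lemma}

\begin{proof}
Put $q=ap+1$, $M=r^4$ and $\alpha=(1-u/r)/a$. Let $A\subset[M]$ contain each element independently with probability $\alpha$. For nonnegative integers $w_1,\dots,w_M$ with sum $q$, let $S=\sum_{i\in A}w_i$. We claim that, uniformly in $w$,
\begin{equation}\label{eq_tail}
\Pr(S>p)\ge\delta,\qquad\text{where }\delta=r^{-o(1)}e^{-u^2/(4\lambda)}.
\end{equation}
Note that $\E S=p-up/r+O(1)$, that $up/r=O(\sqrt{pL})$, and that $u^2/\lambda=O(L)$.

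Suppose first that $\|w\|_2\ge L\sqrt p$. The variable $S-\E S$ has second moment $\Theta(\|w\|_2^2)$ and fourth moment $O(\|w\|_2^4)$. By H\"older's inequality its positive part has mean $\Omega(\|w\|_2)$. By the Paley--Zygmund inequality, $S-\E S=\Omega(\|w\|_2)$ with probability $\Omega(1)$, which gives \eqref{eq_tail}.

Now let $\|w\|_2<L\sqrt p$. A variable $\mathrm{Bin}(w_i,\alpha)$ is an average of $w_i$ copies of $w_i\one_{i\in A}$. Applying Jensen's inequality to one summand at a time gives
$$\E(S-p)_+\ge\E(\mathrm{Bin}(q,\alpha)-p)_+\ge\sqrt p\,\exp\Big(-\frac{(up/r)^2}{2p(1-1/a)}-o(L)\Big).$$
The second step is the de Moivre--Laplace estimate for the values between $p+\sqrt p$ and $p+2\sqrt p$, which are at distance $o(p^{2/3})$ from the mean. The fraction in the exponent equals $u^2/(4\lambda)$. On the other hand, Hoeffding's inequality gives
$$\E(S-p)_+\le L^2\sqrt p\,\Pr(S>p)+qe^{-L^2}.$$
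This proves \eqref{eq_tail}.

Take $N=\lceil5qL/\delta\rceil=r^{O(1)}$ independent copies of $A$. There are at most $M^q=e^{4qL}$ vectors $w$, so whp each of them gives weight more than $p$ to some copy. Also whp all copies have size at most $(\alpha+1/r)M$. Fix such copies and split $[n]$ into $M$ nearly equal classes. For each copy, place a clique on the union of the classes it indexes. The resulting hypergraph has property $(q,p+1)$, and its limiting density is at most $N(\alpha+1/r)^r\le Na^{-r}e^{a-u}$.
\end{proof}

In Theorem \ref{thm_main}(i) we have $\lambda\ge2L/(1-\eps)$ and $p\le r^2$. With $u=4L$, the lemma gives $t_r(ap+1,p+1)\le a^{1-r}r^{-2\eps+o(1)}$, as required.

\section{Proof of Theorem \ref{thm_window}}\label{sec_sample}

In this section $\cH$ is an $r$-uniform hypergraph on $V$, identified with the set of its ordered edges in $V^r$. We are given a measure $\mu$ on $V$ with full support and total mass $a$, and we put $P=\mu/a$. A \emph{sample} is a sequence $(y_i)$ of independent vertices with law $P$. For $C\subset V$ write $I(C)=\{i:y_i\in C\}$. A set of indices is called a clique if its vertices are distinct and form a clique.

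Besides standard tail bounds and entropy inequalities, we use two known facts. By Finner's inequality \cite{Fi}, for any $r$-uniform $\cH$ and $j\ge r$,
\begin{equation}\label{eq_finner}
\mu^j(\text{ordered $j$-cliques of }\cH)\le\mu^r(\cH)^{j/r}.
\end{equation}
By Freedman's inequality \cite{Fr}, a martingale $(M_i)$ starting at $0$, with increments of absolute value at most $\beta$ and conditional variances summing to at most $v$, satisfies
\begin{equation}\label{eq_freedman}
\Pr\big(\max_i|M_i|\ge x\big)\le2\exp\Big(-\frac{x^2}{2v+\beta x}\Big).
\end{equation}
In particular $\max_i|M_i|=O(\sqrt{vy}+\beta y)$ with probability at least $1-2e^{-y}$.

Set $s=r\lceil L^4\rceil$. The following proposition is the main tool of the paper.

\begin{proposition}\label{prop_sample}
Fix $0<\eps<1$. Let $p=\Theta(r^2/L)$ be real, let $1/L\le\theta\le2$, and let $\cU$ be a possibly empty family of at most $a$ subsets of $V$. Let $\cK$ be the set of ordered $s$-cliques with at least $s/(4r)$ entries outside each $U\in\cU$. Suppose that
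$$\mu^r(\cH)\le\min\{2a,\;r^{2-\eps}e^{-\lambda}\}\qquad\text{and}\qquad\mu^s(\cK)\le e^{-4\theta s/r}.$$
Then there are a sample $y_1,\dots,y_Q$ with $Q=(1+o(1))ap$ and random sets $X_0\subset X\subset[Q]$, with $X_0$ independent of the sample, such that whp:
\begin{enumerate}
\item[(a)] $|X_0|=(1-o(1))Q$, and $|X\cap I(U)|=p\mu(U)+o(\theta p/r)$ for $U\in\cU\cup\{V\}$;
\item[(b)] no clique in $X$ of size at least $p(1-\theta/r)$ has at least $p/(3r)$ elements outside each $I(U)$, $U\in\cU$.
\end{enumerate}
\end{proposition}

We assume these hypotheses in the next five lemmas. The first three approximate the large cliques of a sample by a small family of subsets of $V$.

Let $m(C,B)$ be the $\mu^r$-measure of the set $\cH(C,B)$ of edges with at most $B$ entries outside $C$. Call $C$ \emph{$B$-heavy} if
$$|\mu(C)-1|\le B/r\qquad\text{and}\qquad m(C,B)\ge e^{-B}.$$
This property persists when $B$ increases. A family is \emph{$B$-separated} if $\mu(C\sd C')>L^2B/r$ for any two distinct members.

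\begin{lemma}\label{lem_pack}
Let $L\le B\le r/L^4$. A $B$-separated family of $B$-heavy sets satisfies $\sum_Cm(C,B)\le2\mu^r(\cH)$, and has at most $4ae^B$ members.
\end{lemma}

\begin{proof}
Distinct members satisfy $\mu(C\cap C')\le1-L^2B/(3r)$. A tuple in $\cH(C,B)\cap\cH(C',B)$ has at most $2B$ entries outside $C\cap C'$. So this intersection has measure at most
$$(ar)^{2B}\big(1-L^2B/(3r)\big)^{r-2B}\le e^{-L^2B/4}.$$
In a subfamily of size at most $e^{2B}$, at least half of the measure of each $\cH(C,B)$ therefore lies outside all the others. Both conclusions follow for this subfamily. Since $4ae^B<\lfloor e^{2B}\rfloor$, the whole family has size less than $e^{2B}$.
\end{proof}

For each such $B$, fix a maximal $B$-separated family $\cN_B$ of $B$-heavy sets. The next proof conditions on a few coordinates to make the others predictable, in the spirit of correlation rounding \cite{RT}.

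\begin{lemma}\label{lem_cont}
There is a constant $A\ge1$ with the following property. Let $q=\Theta(r^2/L)$ and $L\le t\le r/L^5$. With probability at least $1-e^{-t}$, every clique $K$ of size $\ell=\lceil(1-t/r)q/a\rceil$ in a sample of size $q$ satisfies $|K\sd I(C)|\le L^3tq/r$ for some $C\in\cN_{At}$.
\end{lemma}

\begin{proof}
Call an $\ell$-clique \emph{bad} if there is no such $C$, and suppose that a bad clique exists with probability at least $e^{-t}$. Let $K$ be a uniformly random bad clique, or $\emptyset$ if there is none. The pairs $(y_i,\one_{i\in K})$ are exchangeable. Until $A$ is chosen, implicit constants do not depend on it. We repeatedly use $r+\sqrt{qt}=O(tq/r)$.

For $r\le j\le2r$ let $g_j=\Pr([j]\subset K\mid y_1,\dots,y_j)$. Then
$$\E g_j=\Pr(K\ne\emptyset)\,(\ell)_j/(q)_j\ge a^{-j}e^{-O(t)}.$$
Let $\nu_j$ be the law of $(y_1,\dots,y_j)$ given $[j]\subset K$. It has density $g_j/\E g_j$ with respect to $P^j$ and is a marginal of $\nu_{j+1}$. By Jensen's inequality and \eqref{eq_finner},
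$$0\le\Lambda_j:=\E_{\nu_j}\log\frac1{g_j}\le\log\frac{P^j(g_j>0)}{\E g_j}=O(t).$$
Hence we can fix $r\le j<2r$ with $\Lambda_{j+1}-\Lambda_j\le O(t/r)$.

Draw $F$ from $\nu_j$, and condition on $(y_1,\dots,y_j)=F$ and $[j]\subset K$. Let $\psi$ be the density of $y_{j+1}$ with respect to $P$. Let $\pi(x)$ be the probability that $j+1\in K$ given also $y_{j+1}=x$. Then $\psi(x)\pi(x)=g_{j+1}(F,x)/g_j(F)$, and so
\begin{equation}\label{eq_pin}
\E_F\int\psi\pi\log\frac1\pi\,dP=\frac{\ell-j}{q-j}(\Lambda_{j+1}-\Lambda_j)+\E_F\int\psi\pi\log\psi\,dP.
\end{equation}
The conditional law of $(y_{j+1},\dots,y_q)$ has density at most $1/g_j(F)$. By superadditivity of relative entropy, $D=\int\psi\log\psi\,dP$ is at most $\log(1/g_j(F))/(q-j)$. Thus $\E_FD=O(t/q)$. Pinsker's inequality gives
$$\int\psi\pi\log\psi\,dP\le\int\psi(\log\psi)_+\,dP\le D+\int(1-\psi)_+\,dP\le D+\sqrt D.$$
So \eqref{eq_pin} is $O(t/r)$. By Markov's inequality we can fix $F$ with $g_j(F)\ge e^{-O(t)}$ and $\int\psi\pi\log(1/\pi)\,dP=O(t/r)$.

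Put $C=\{x:\pi(x)\ge1/2\}$. Since $\min\{\pi,1-\pi\}\le2\pi\log(1/\pi)$, the conditional expectation of $|K\sd I(C)|$ is at most $j+O(tq/r)=O(tq/r)$. Now keep $(y_1,\dots,y_j)=F$ but drop the condition $[j]\subset K$, so that the other vertices are independent with law $P$. On an event $\mathcal E$ of probability at least $g_j(F)/2\ge e^{-O(t)}$, the set $K$ is a bad clique and $|K\sd I(C)|=O(tq/r)$.

On $\mathcal E$ we have $|I(C)|=q/a+O(tq/r)$, so Hoeffding's inequality forces $\mu(C)=1+O(t/r)$. Also on $\mathcal E$, at least half of the ordered $r$-subsets of $K\setminus[j]$ have $O(t)$ entries outside $I(C)$. Their number is at least $(q/a)^re^{-O(t)}$. The expected number of $r$-tuples of indices larger than $j$ that give a member of $\cH(C,B)$ is at most $(q/a)^rm(C,B)$. It follows that $C$ is $At$-heavy if $A$ is a large enough constant.

By maximality, some $C'\in\cN_{At}$ has $\mu(C\sd C')\le AL^2t/r$. By Chernoff's bound, $|I(C\sd C')|=O(L^2tq/r)$ outside an event of probability less than $\Pr(\mathcal E)$. So for some outcome a bad clique differs from $I(C')$ in only $O(L^2tq/r)$ elements, a contradiction.
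\end{proof}

Put $t_0=L^{3/2}$ and $B_0=At_0$. At this scale we need a family for which the sum in Lemma \ref{lem_pack} stays small when more entries are allowed outside $C$.

\begin{lemma}\label{lem_net}
There is a family $\cD$ of at most $Le^{B_0}$ pairs $(C,R)$, where $C$ is $B_0$-heavy and $L^{10}B_0\le R\le r^{o(1)}$, such that
$$\sum_{(C,R)\in\cD}m(C,R)\le r^{o(1)}\mu^r(\cH),$$
and every $B_0$-heavy set $C'$ satisfies $\mu(C\sd C')\le R/(L^8r)$ for some $(C,R)\in\cD$.
\end{lemma}

\begin{proof}
Let $k=\lceil L^{3/4}\rceil$ and $R_i=L^{10i}B_0$, so that $R_k=r^{o(1)}$. A $B_0$-heavy set $C$ has $e^{-B_0}\le m(C,R_0)\le m(C,R_k)\le2a$. We may therefore assign to it an index $0\le i<k$ with
$$m(C,R_{i+1})\le\Gamma\,m(C,R_i),\qquad\Gamma=(2ae^{B_0})^{1/k}=r^{o(1)}.$$
Among the sets of index $i$ choose a maximal $R_i$-separated family, and put $(C,R_{i+1})$ in $\cD$ for each member $C$. By Lemma \ref{lem_pack} with $B=R_i$, the sum is at most $2k\Gamma\mu^r(\cH)$. The same lemma with $B=B_0$ gives $|\cD|\le4ake^{B_0}$. The last assertion follows from maximality.
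\end{proof}

For $(C,R)\in\cD$ define
$$\tau=\tau(C,R)=\max\{4\theta,\;\log(1/m(C,R))\}\le B_0.$$
We next show that a clique close to $C$ can be large only if $C$ receives more than its share of the sample.

\begin{lemma}\label{lem_first}
Let $p_0=(1+o(1))p$. A sample of size $ap_0$ whp has the following property. If $(C,R)\in\cD$, and $K$ is a clique with $|K\sd I(C)|\le Rp/(L^6r)$ and with at least $0.3p/r$ elements outside each $I(U)$, $U\in\cU$, then
$$|K|<|I(C)|+p_0\Big(1-\mu(C)-\frac{\tau-\theta}r\Big).$$
\end{lemma}

\begin{proof}
Fix $(C,R)$ and let $\cK'$ consist of the members of $\cK$ with at most $R$ entries outside $C$. Each of them splits into $s/r$ members of $\cH(C,R)$. Together with the hypothesis on $\cK$, this gives $\mu^s(\cK')\le e^{-\tau s/r}$.

Condition on $I(C)$, and let $n_C$ be its size. Except with probability $e^{-L^3}$ we have $n_C=p_0(1+O(R/r))$, which we assume. Let $\ell$ be the right-hand side in the lemma. For $0\le i\le s$,
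$$\frac{n_C-i}{\mu(C)(\ell-i)}=1+\frac{\tau-\theta}r+O(r^{-2+o(1)}),\qquad
\frac{ap_0-n_C}{(a-\mu(C))(\ell-i)}=1+O(r^{-1+o(1)}).$$
For $J\subset[s]$ with $|J|\le R$, let $\cK'_J$ consist of the members of $\cK'$ whose entries outside $C$ occupy exactly the positions $J$. The conditional expected number of $s$-tuples of indices that give a member of $\cK'$ is
$$\sum_J\frac{(n_C)_{s-|J|}\,(ap_0-n_C)_{|J|}}{\mu(C)^{s-|J|}\,(a-\mu(C))^{|J|}}\,\mu^s(\cK'_J)
\le(1+o(1))(\ell)_s\,e^{(\tau-\theta)s/r}\mu^s(\cK'),$$
which is at most $2(\ell)_se^{-\theta s/r}$.

Suppose that $K$ violates the lemma. A random ordered $s$-subset of $K$ has on average $o(R)$ entries outside $I(C)$. Its number of entries outside $I(U)$ is hypergeometric with mean at least $(0.3-o(1))s/r$. So at least $(\ell)_s/2$ of these tuples give members of $\cK'$. By Markov's inequality this has probability at most $4e^{-\theta s/r}\le4e^{-L^3}$. A union bound over $\cD$ completes the proof.
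\end{proof}

We now choose $X$. Put
$$\sigma=r^{-\eps/20},\qquad k=\lceil1/\sigma\rceil,\qquad b=\Big\lfloor\frac{ap}{(1-\sigma)k}\Big\rfloor,\qquad Q=kb.$$
Take a sample $y_1,\dots,y_Q$ and, independently of it, independent uniform variables $u_1,\dots,u_Q\in[0,1]$. The numbers $t=2^it_0\le r/L^5$, $i\ge0$, are called \emph{scales}.

Reducing discrepancy by rejecting a few sample points is the idea of online thinning \cite{DFGR}. As in the walk of Lovett and Meka \cite{LM}, we act on a set only after its deviation reaches an individual threshold. The correction uses a regularized projection, of the kind familiar from covariate balancing \cite{HSSZ}.

\begin{lemma}\label{lem_thin}
There are $\rho_1,\dots,\rho_Q\in[1-2\sigma,1]$, depending only on the sample, such that the following holds whp for $X=\{i:u_i\le\rho_i\}$ and $D(C)=\big||X\cap I(C)|-p\mu(C)\big|$.
\begin{enumerate}
\item[(i)] $D(C)\le(\tau-4\theta)p/r+o(\theta p/r)$ for all $(C,R)\in\cD$, and $D(U)=o(\theta p/r)$ for all $U\in\cU\cup\{V\}$.
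\item[(ii)] $D(C)=o(tp/r)$ for all scales $t$ and all $C\in\cN_{At}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We \emph{track} the set $C$ of each pair $(C,R)\in\cD$ with threshold $z=\tau-4\theta$, and each member of $\cU\cup\{V\}$ with threshold $z=0$. Repeated sets are treated separately. Put $N=r^{2-\eps/2}$, and $f_C=\one_C-P(C)$ for every $C\subset V$.

\medskip\noindent\emph{The process.} Split $[Q]$ into consecutive rounds $J_1,\dots,J_k$ of length $b$. We define operators $\Pi_j$ on $L^2(P)$ recursively, together with
$$Z_C(j)=\sum_{l\le j}\;\sum_{i\in J_l}(f_C-\Pi_lf_C)(y_i).$$
A tracked set $C$ is \emph{active} in round $j$ if $|Z_C(l)|\ge zp/r$ for some $0\le l<j$. If $j=k$, or if more than $N$ sets are active, let $\Pi_j=0$. Otherwise call the round \emph{regular} and let
$$\Pi_j=G(G+\sigma)^{-1},\qquad\text{where }Gf=\sum_{C\text{ active}}\langle f,f_C\rangle f_C.$$
Thus $\Pi_j$ depends only on earlier rounds, $0\preceq\Pi_j\preceq1$, and $\Pi_j$ annihilates constants.

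Write $\Pi_j(x,y)$ for the kernel of $\Pi_j$ with respect to $P$. In a regular round $\Pi_j\preceq G/\sigma$, so always $\Pi_j(x,x)\le N/\sigma$. Positivity and $\Pi_j^2\preceq\Pi_j$ then give
\begin{equation}\label{eq_kernel}
|\Pi_j(x,y)|\le N/\sigma,\qquad\int\Pi_j(x,y)^2\,dP(y)\le N/\sigma.
\end{equation}
Consequently the summands of $Z_C$ are martingale differences, bounded by $\beta=1+\sqrt{N/\sigma}=O(r^{1-\eps/5})$, with conditional variance at most $\|f_C\|^2=P(C)(1-P(C))$. If $C$ is active in a regular round, then $G$ dominates the operator $f\mapsto\langle f,f_C\rangle f_C$. In that case the variance is only
\begin{equation}\label{eq_var}
\|(1-\Pi_j)f_C\|^2\le\langle f_C,(1-\Pi_j)f_C\rangle=\sigma\langle f_C,(G+\sigma)^{-1}f_C\rangle\le\sigma.
\end{equation}
Let $\tilde h_1=0$ and
$$\tilde h_{j+1}(x)=-\frac{1-\sigma}b\sum_{i\in J_j}\Pi_j(x,y_i).$$
Let $h_j$ be $\tilde h_j$ truncated to $[-\sigma,\sigma]$, and set $\rho_i=1-\sigma+h_j(y_i)$ for $i\in J_j$.

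\medskip\noindent\emph{The counts.} By \eqref{eq_freedman} and \eqref{eq_kernel}, for every $x$,
$$\Pr(|\tilde h_j(x)|>\sigma)\le2\exp(-\Omega(\sigma^3b/N))\le\exp(-r^{\eps/4}).$$
Also $|\tilde h_j|\le N/\sigma$. By Markov's inequality, whp $b\sum_j\int|h_j-\tilde h_j|\,dP\le1$.

Next, the sum
$$M_C=\sum_j\sum_{i\in J_j}\Big((\one_{i\in X}-1+\sigma)\one_C(y_i)-\int_Ch_j\,dP\Big)$$
comes from a martingale with bounded increments and total conditional variance $O(\sigma p)$. Since $b\int_C\tilde h_{j+1}\,dP=-(1-\sigma)\sum_{i\in J_j}(\Pi_jf_C)(y_i)$, whp all $C\subset V$ satisfy
\begin{equation}\label{eq_count}
|X\cap I(C)|=p\mu(C)+(1-\sigma)Z_C(k)+M_C+O(k).
\end{equation}
For a scale $t$ and a fixed set $C$, inequality \eqref{eq_freedman} gives
$$|Z_C(k)|+|M_C|=O(\sqrt{pt}+\beta t)=o(tp/r)$$
except with probability $e^{-2At}$. As $|\cN_{At}|\le4ae^{At}$, this proves (ii).

\medskip\noindent\emph{Few sets become active.} For $(C,R)\in\cD$, the total conditional variance of $Z_C$ is at most $(1+O(\sigma))p(1-1/a)$. Moreover $\beta z/r=O(\sigma)$ and $\sigma z^2=o(1)$. By \eqref{eq_freedman}, the probability that $C$ is ever active is at most
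$$3e^{-z^2/(4\lambda)}\le3e^{\lambda-z}\le3e^{\lambda+4\theta}m(C,R).$$
By Lemma \ref{lem_net} and the hypothesis on $\mu^r(\cH)$, the expected number of sets that are ever active is at most $r^{2-\eps+o(1)}=o(N)$. So whp all rounds but the last are regular.

For a tracked set $C$, consider $M_C$, the contribution to $Z_C$ of each single round, and the total contribution of the regular rounds in which $C$ is active. By \eqref{eq_var} and $b=O(\sigma p)$, each comes from a martingale with total conditional variance $O(\sigma p)$. So each has absolute value $O(L\sqrt{\sigma p}+L^2\beta)=o(\theta p/r)$, except with probability $2e^{-L^2}$. This allows a union bound over all tracked sets and rounds. Thus whp $|Z_C|$ overshoots $zp/r$ by only $o(\theta p/r)$ in the round in which it first reaches that level, and the later rounds contribute $o(\theta p/r)$. Now (i) follows from \eqref{eq_count}.
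\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sample}]
Take $X$ from Lemma \ref{lem_thin}, and let $X_0=\{i:u_i\le1-2\sigma\}$ and $p_0=|X_0|/a$. Whp $p_0=(1+O(\sigma))p$, and (a) follows.

Given $X_0$, the vertices indexed by it form a sample. Whp this sample satisfies Lemma \ref{lem_first}, and Lemma \ref{lem_cont} at all scales. By Hoeffding's inequality, whp
$$|X_0\cap I(C)|=p_0\mu(C)+o(tp/r)\qquad\text{for all scales $t$ and all }C\in\cN_{At}.$$
For each $C'\in\cN_{B_0}$ fix a pair $(C,R)$ as in Lemma \ref{lem_net}. By Chernoff's bound, whp $|X_0\cap I(C\sd C')|=O(Rp/(L^8r))$ for all of them.

Whenever (b) fails, select an offending clique $K$ as a function of the sample and $X$ alone. Passing to a subset, we may take $|K|=\lceil p(1-\theta/r)\rceil$. Put $K_0=K\cap X_0$. Given the sample and $X$, the elements of $X$ fall outside $X_0$ independently, each with probability at most $2\sigma$. So a set $S\subset X$ determined by these data satisfies $|S\setminus X_0|\le4\sigma|S|+O(t)$ except with probability $e^{-2At}$. In that case $|S\setminus X_0|=O(\sigma|S\cap X_0|+t)$.

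Apply this to $K$ and to the sets $K\setminus I(U)$, with $t=t_0$. Outside an event of probability $o(1)$, we get that $|K_0|=(1+O(\sigma))p_0$ and that $K_0$ has at least $0.3p/r$ elements outside each $I(U)$. Apply it also to the sets $K\sd(X\cap I(C))$. This gives
\begin{equation}\label{eq_transfer}
|K|-|X\cap I(C)|=|K_0|-|X_0\cap I(C)|+O\big(\sigma|K_0\sd(X_0\cap I(C))|+t\big)
\end{equation}
for all scales $t$ and $C\in\cN_{At}$, and for all $(C,R)\in\cD$ with $t=t_0$. We show that these facts are contradictory.

Let $t$ be the least scale with $\big||K_0|-p_0\big|\le tp_0/r$. Lemma \ref{lem_cont}, applied to a subset of $K_0$, yields $C'\in\cN_{At}$ with $|K_0\sd(X_0\cap I(C'))|=O(L^3tp/r)$. By \eqref{eq_transfer} and Lemma \ref{lem_thin}(ii),
$$|K_0|-p_0=(|K|-p)+(p-p_0)(1-\mu(C'))+o(tp/r)=o(tp/r).$$
The minimality of $t$ forces $t=t_0$.

The pair $(C,R)$ chosen for $C'$ now satisfies $|K_0\sd(X_0\cap I(C))|=O(Rp/(L^7r))$, so Lemma \ref{lem_first} applies to $K_0$. Using \eqref{eq_transfer}, $\sigma R=o(\theta)$ and Lemma \ref{lem_thin}(i), we get
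$$|K|\le|X\cap I(C)|+p\Big(1-\mu(C)-\frac{\tau-\theta}r\Big)+o\Big(\frac{\theta p}r\Big)\le p-(3-o(1))\frac{\theta p}r.$$
This contradicts the size of $K$.
\end{proof}

\begin{corollary}\label{cor_sample}
Fix $0<\eps<1$ and let $p=\Theta(r^2/L)$ be an integer. Suppose that $\mu^r(\cH)\le\min\{2a,r^{2-\eps}e^{-\lambda}\}$, and that the ordered $s$-cliques have measure at most $e^{-4s/(rL)}$. Then whp a sample of size $2ap$ has $ap+1$ indices containing no clique of size $p+1$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop_sample} with $\cU=\emptyset$, $\theta=1/L$, and $p/(1-\theta/r)$ in place of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_window}]
Here $\lambda=(\frac{a-1}{2ac}+o(1))L$. The upper bound follows from \eqref{eq_upper} and Lemma \ref{lem_con} with $u=2\lambda$.

For the lower bound, let $\cH$ have property $(ap+1,p+1)$ and let $\mu$ be uniform. Take $|V|$ so large that a sample of size $2ap$ whp has no repetition. If $\mu^r(\cH)\le\min\{1/2,r^{2-\eps}e^{-\lambda}\}$, then by \eqref{eq_finner} the ordered $s$-cliques have measure at most $2^{-s/r}$, and Corollary \ref{cor_sample} gives a contradiction. Hence $a^rt_r(ap+1,p+1)\ge\min\{1/2,r^{2-\eps}e^{-\lambda}\}$ for every fixed $\eps$ and all large $r$.
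\end{proof}

\section{Proof of Theorem \ref{thm_main}(ii)}\label{sec_exact}

Following the plan of K\"uhn and Sauermann \cite{KS}, we first bound the maximum degree, find nearly complete sets by counting larger cliques, and then obtain a partition into cliques. The proposition below is their Proposition 2.2 for large $r$, with an asymptotically optimal condition on $p$. Put
$$p_*=\Big\lceil(1+\eps)\frac{(a-1)r^2}{4aL}\Big\rceil,\qquad\eta=e^{-L^2}.$$

\begin{proposition}\label{prop_degree}
Let $r$ be sufficiently large, let $p\ge p_*$, and let $n\ge n_0(r,a,p)$. If an $n$-vertex $r$-uniform hypergraph $\cH$ has property $(ap+1,p+1)$ and maximum degree at most $(1+\eta)(n/a)^{r-1}/(r-1)!$, then its vertex set $V$ can be partitioned into $a$ cliques.
\end{proposition}

We argue along an arbitrary sequence of such hypergraphs with $r\to\infty$. Let $\mu$ be uniform with total mass $a$. The link $\cH(x)\subset V^{r-1}$ of every vertex has measure at most $1+\eta$, so $\mu^r(\cH)\le a(1+\eta)$. Applying \eqref{eq_finner} to the link gives, for $j\ge r$,
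\begin{equation}\label{eq_link}
\mu^{j-1}\{(x_2,\dots,x_j):(x,x_2,\dots,x_j)\text{ is an ordered clique}\}\le e^{2\eta j/r}.
\end{equation}

Write $p=p_1+\dots+p_k$ with integers $p_*\le p_j<2p_*$. Then $\lambda(p_j)\le(2-\eps)L$. So the hypothesis on $\mu^r(\cH)$ in Section \ref{sec_sample}, with $\eps/2$ in place of $\eps$, reduces to $\mu^r(\cH)\le2a$. Clique numbers are subadditive, as in the argument with holes in \cite{FHR}. Therefore:
\begin{enumerate}
\item[$(*)$] There are no disjoint sets $Z_1,\dots,Z_k$ with $|Z_1|\ge ap_1+1$ and $|Z_j|\ge ap_j$ for $j>1$, such that each $Z_j$ has clique number at most $p_j$.
\end{enumerate}
We will contradict $(*)$ by choosing the sets one after another. Since $n$ is large, the $O(r^2)$ random vertices used at each step are whp distinct and avoid all vertices fixed before that step. We use this without further comment.

Call $U\subset V$ a \emph{block} if $\mu(U)=1+o(1/r)$, $\mu^r(\cH\cap U^r)=1-o(1)$, and $\mu^{r-1}(\cH(x)\cap U^{r-1})\ge0.8$ for all $x\in U$. We find blocks by an entropy argument; see \cite{EFKY} for this approach to stability.

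\begin{lemma}\label{lem_block}
Let $W\subset V$. Let $\cK$ be a family of ordered $s$-cliques, closed under reordering, each with at least $s/(4a)$ entries outside $W$. If $\mu^s(\cK)\ge e^{-o(s/r)}$, then there is a block $U$ with $\mu(U\setminus W)\ge1/(25a)$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_s)$ be uniform on $\cK$. For a probability density $\nu$ with respect to $\mu^j$, write $h(\nu)=-\int\nu\log\nu\,d\mu^j$. By symmetry, the conditional entropies $\Delta_j=h(x_j\mid x_1,\dots,x_{j-1})$ are nonincreasing. Their sum is $\log\mu^s(\cK)$, and $\Delta_1\le\log a$. By \eqref{eq_link}, $\Delta_2+\dots+\Delta_j\le2\eta j/r$ for $j\ge r$. Hence
$$\Delta_r\le\frac{2\eta}{r-1},\qquad(s-2r)\Delta_{2r}\ge\log\mu^s(\cK)-\log a-4\eta.$$
It follows that $\Delta_j=o(1/r)$ uniformly for $r\le j\le2r$.

Given $x_1,\dots,x_r$, let $\nu$ be the density of the next $r$ entries, let $S\subset\cH$ be its support, and let $\varphi$ be its marginal on one coordinate. The quantities
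$$rh(\varphi)-h(\nu),\qquad\log\mu^r(S)-h(\nu),\qquad3\eta-\log\mu^r(S)$$
are nonnegative, the last one by \eqref{eq_link}. The bounds on $\Delta_j$ show that their sum has expectation $o(1)$. Also $\int_{V\setminus W}\varphi\,d\mu\ge1/(8a)$ with probability at least $1/(8a)$. Fix $x_1,\dots,x_r$ for which this inequality holds and all three quantities are $o(1)$. The first two are the relative entropies of $\nu$ with respect to $\varphi^{\otimes r}$ and to the uniform law on $S$. Pinsker's inequality gives
\begin{equation}\label{eq_product}
\int|\varphi^{\otimes r}-\one_S|\,d\mu^r=o(1).
\end{equation}

Let $Y=\log\varphi(x)$, where $x$ has density $\varphi$. By \eqref{eq_product}, the sum of $r$ independent copies of $Y$ tends to $0$ in probability. So $\chi(v)=\E e^{ivY}$ satisfies $\chi(v)^r\to1$ uniformly on $[0,1]$. Since $\chi$ is continuous and $\chi(0)=1$, this implies $\chi(v)=1+o(1/r)$ uniformly. Integrating the real part over $[0,1]$ and taking the imaginary part at $v=1$, we obtain
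$$\E\min\{Y^2,1\}=o(1/r),\qquad\E\sin Y=o(1/r).$$
Thus $U'=\{x:e^{-1}\le\varphi(x)\le e\}$ satisfies $\int_{U'}\varphi\,d\mu=1-o(1/r)$ and
$$\mu(U')=\E\big[e^{-Y}\one_{|Y|\le1}\big]=1-\E\sin Y+O(\E\min\{Y^2,1\})=1+o(1/r).$$
Now \eqref{eq_product} gives $\mu^r(\cH\cap(U')^r)=1-o(1)$. Also $\mu(U'\setminus W)\ge1/(8ea)-o(1)$.

Let $f$ be the indicator that a uniform tuple $(v_1,\dots,v_r)\in(U')^r$ is not an edge. The functions $\E[f\mid v_i]-\E f$ are mutually orthogonal projections of $f$, so $r\operatorname{Var}(\E[f\mid v_1])\le\E f=o(1)$. By Chebyshev's inequality, the vertices $x$ with $\E[f\mid v_1=x]>0.1$ have measure $o(1/r)$. Deleting them changes the measures of all links and of the edge set by $o(1)$, and leaves the required block.
\end{proof}

\begin{lemma}\label{lem_blocks}
There are $a$ pairwise disjoint blocks.
\end{lemma}

\begin{proof}
Suppose we have $j$ disjoint blocks, $0\le j<a$, with union $W$. Define $\tilde\mu$ by multiplying $\mu$ by $1-8/(rL)$ on $W$, and outside $W$ by the constant that keeps the total mass equal to $a$. This constant is at most $1+8a/(rL)$, so $\tilde\mu^r(\cH)\le2a$.

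The ordered $s$-cliques have $\tilde\mu^s$-measure more than $e^{-4s/(rL)}$. Otherwise Corollary \ref{cor_sample}, applied with $\tilde\mu$ to each of $p_1,\dots,p_k$, would contradict $(*)$. By \eqref{eq_link} their $\mu^s$-measure is at most $2a$. So those with fewer than $s/(4a)$ entries outside $W$ have $\tilde\mu^s$-measure at most
$$2a\Big(1-\frac8{rL}\Big)^{7s/8}\Big(1+\frac{8a}{rL}\Big)^{s/(4a)}\le2ae^{-5s/(rL)}.$$
The remaining ones therefore have $\mu^s$-measure at least $\frac12e^{-(4+8a)s/(rL)}$, and Lemma \ref{lem_block} gives a block $U$ with $\mu(U\setminus W)\ge1/(25a)$. A vertex common to $U$ and an earlier block $U'$ would have a link of measure at least $1.6-\mu(U\cap U')^{r-1}=1.6-o(1)$. Hence $U$ is disjoint from $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_degree}]
Let $U_1,\dots,U_a$ be disjoint blocks. Put each vertex $x$ into a part $V_i$ for which $\mu^{r-1}(\cH(x)\cap U_i^{r-1})$ is largest. Then $U_i\subset V_i$, so $\mu(V_i)=1+o(1/r)$, and
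\begin{equation}\label{eq_half}
\mu^{r-1}(\cH(x)\cap V_i^{r-1})\le\tfrac12+o(1)\qquad\text{for all }x\notin V_i.
\end{equation}
Call an edge \emph{crossing} if it lies in no part. The crossing edges have measure $\xi=o(1)$.

Suppose that some part is not a clique. We construct a set $Z_1$ of clique number at most $p_1$, with $p_1+1$ vertices in one part, including a non-edge $F$, and $p_1$ vertices in every other part. For $j>1$ the same construction, with $F$ omitted and $p_j$ vertices in every part, gives $Z_j$. This will contradict $(*)$.

\medskip\noindent\emph{Case 1: some vertex $z$, say in $V_1$, has $\mu^{r-1}(V_1^{r-1}\setminus\cH(z))\ge\eta$.}

We use Proposition \ref{prop_sample} with $\cU=\{V_1,\dots,V_a\}$, $\theta=2$, and $p_1(1+1/r)$ in place of $p$. To check the hypothesis on its family $\cK$, reorder a member of $\cK$ at random and cut it into $s/r$ consecutive edges. Each lies inside a part with probability at most $(1-1/(4r))^{r-1}<0.8$. So with probability at least $1/10$, at least a tenth of them are crossing. Thus
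$$\mu^s(\cK)\le10\,(4a)^{s/r}\xi^{s/(10r)}\le e^{-8s/r}.$$
Take the resulting $X_0$ and $X$, and identify indices with their vertices. Whp $X$ has more than $p_1$ vertices in each part, and $X_0$ has at least $0.99p_1$. Let $S_i$ consist of the first $\lceil0.99p_1\rceil$ vertices of $X_0$ in $V_i$. Given $X_0$ and the part containing each sample vertex, the sample vertices are independent and uniform in their parts.

The $(r-1)$-tuples that complete $z$ to a non-edge of $r$ distinct vertices form at least an $\eta/2$ fraction of $V_1^{r-1}$. By the bounded differences inequality, a uniform tuple has expected Hamming distance $O(\sqrt{r\log(2/\eta)})=O(L\sqrt r)$ from this set. Apply this to the first $r-1$ vertices of $S_1$. Whp we obtain a non-edge $F\subset V_1$, determined by these vertices, with $|F\setminus S_1|\le L^2\sqrt r$.

Cut each $S_i$ into consecutive $(r-1)$-tuples, ignoring a remainder. Let $x\notin V_i$ be a sample vertex or a vertex of $F$. By \eqref{eq_half}, the tuples of $S_i$ lie outside $\cH(x)$ independently, each with probability at least $1/2-o(1)$. By Chernoff's bound, whp at least $0.4p_1/r$ of them do so, for every such $x$ and $i$.

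Choose $Z_1\subset X\cup F$ containing $F$ and all the $S_i$, with $p_1+1$ vertices in $V_1$ and $p_1$ in each other part. Suppose that $K\subset Z_1$ is a clique of size $p_1+1$. Since $F$ is a non-edge, $K$ lies in no single part. For each $i$ it therefore has a vertex outside $V_i$, and so it misses at least $0.4p_1/r$ vertices of $S_i$. Hence $K$ has at least $0.4p_1/r$ vertices outside each $V_i$. As $|K\setminus X|\le L^2\sqrt r=o(p_1/r)$, the clique $K\cap X$ contradicts Proposition \ref{prop_sample}(b).

\medskip\noindent\emph{Case 2: $\mu^{r-1}(V_i^{r-1}\setminus\cH(x))<\eta$ for all $i$ and all $x\in V_i$.}

Now $\mu(V_i)^{r-1}\le1+2\eta$ for every $i$. The parts have total measure $a$, so $\mu(V_i)^{r-1}=1+O(\eta)$. Thus crossing edges contribute only $O(\eta)$ to the measure of each link.

Let $F$ be a non-edge inside a part, say $V_1$. Form $Z_1$ by adding independent uniform vertices, $p_1+1-r$ from $V_1$ and $p_1$ from each other part. Consider the ordered crossing edges in $Z_1$ whose last $r-1$ entries are added vertices. Their expected number is $O(\eta p_1^r)$.

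A clique of size $p_1+1$ in $Z_1$ meets two parts. So it has a vertex $x$ whose part contains at most half of its added vertices. Taking $x$ as first entry gives at least $\frac12(p_1-2r)^{r-1}=p_1^rr^{-O(1)}$ of the edges just considered. By Markov's inequality, such a clique exists with probability at most $\eta r^{O(1)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Let $f(n)=|\cH_{n,r,a}|$. Then
$$f(n)-f(n-1)=\binom{\lceil n/a\rceil-1}{r-1}\le\frac{(n/a)^{r-1}}{(r-1)!}.$$
Take $n_0\ge ar$ from Proposition \ref{prop_degree} and let $n>n_0+f(n_0)$. Suppose that $\cH$ has $n$ vertices, property $(ap+1,p+1)$, and at most $f(n)$ edges.

While the current hypergraph $\cH'$ has order $n'>n_0$ and violates the degree condition of Proposition \ref{prop_degree}, delete a vertex of maximum degree. Each deletion lowers the integer $|\cH'|-f(n')$. The process cannot reach order $n_0$, since then $|\cH'|\le f(n_0)-(n-n_0)<0$. So it stops at a hypergraph whose vertex set can be partitioned into $a$ cliques. By convexity $|\cH'|\ge f(n')$, with equality only for $\cH_{n',r,a}$. Hence no vertex was deleted, and $\cH$ is isomorphic to $\cH_{n,r,a}$.
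\end{proof}

\section{Concluding Remarks}\label{sec_cr}

Theorem \ref{thm_main} is proved for fixed $a$ and large $r$. It does not give the exact value of $p(r,a)$ for any particular $r$, and our estimates are not uniform in $a$. Adding a disjoint clique of suitable size turns a hypergraph that beats \eqref{eq_upper} for $a$ into one that beats it for $a+1$. So $p(r,a)$ is nondecreasing in $a$, and it is natural to ask whether
$$\sup_{a\ge2}p(r,a)=\Big(\frac14+o(1)\Big)\frac{r^2}{\log r}.$$
The lower bound follows from Theorem \ref{thm_main}(i).

It would also be interesting to replace the factor $r^{o(1)}$ in Theorem \ref{thm_window} by its true order of magnitude. This should reveal the second term of $p(r,a)$.

\begin{thebibliography}{99}

\bibitem{DFGR} R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas, The power of online thinning in reducing discrepancy, arXiv:1608.02895.

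\bibitem{EFKY} D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, Geometric stability via information theory, arXiv:1510.00258.

\bibitem{FGMS} C. Fang, G. Gao, J. Ma and G. Song, On local Tur\'an density problems of hypergraphs, arXiv:2303.00427.

\bibitem{Fi} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FHR} P. Frankl, H. Huang and V. R\"odl, On local Tur\'an problems, \emph{J. Combin. Theory Ser. A} 177 (2021); arXiv:2004.08734.

\bibitem{FN} P. Frankl and J. Nie, On asymptotic local Tur\'an problems, arXiv:2303.00375.

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{HSSZ} C. Harshaw, F. S\"avje, D. A. Spielman and P. Zhang, Balancing covariates in randomized experiments with the Gram--Schmidt walk design, \emph{J. Amer. Statist. Assoc.} 119 (2024).

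\bibitem{KS} M. K\"uhn and L. Sauermann, On hypergraphs with cliques of size $p+1$ among any $kp+1$ vertices, arXiv:2612.17212.

\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, \emph{SIAM J. Comput.} 44 (2015), 1573--1582.

\bibitem{MZ} J. Ma and Z. Zhao, Tur\'an's conjecture for complete $3$-uniform hypergraphs is false, arXiv:2612.29241.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} (2012), 373--387.

\end{thebibliography}

\end{document}
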